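# Zero-Temperature Fixed Points in the Migdal–Kadanoff Renormalisation of Glassy Systems: Existence, and the Critical Point in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical iteration of the Migdal–Kadanoff renormalisation group (MK-RG) indicates that spin glasses in a field and disordered models of glasses have a critical fixed point at zero temperature. We prove that this fixed point exists in all sufficiently high dimensions $d$, for every number $q$ of states per spin. Its energy exponent $\theta_U$ is strictly positive and of exact order $2^{-d}$. As $d\to\infty$ the critical couplings become compound Poisson. After an explicit rescaling they obey one scalar equation, the same for all $q$, and this equation has a Lyapunov function. We also classify the zero-temperature trajectories, obtain the asymptotics of the critical field, and, for a gauge-covariant way of moving the fields, construct the fixed point of the glass phase.

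## 1 Introduction

Whether spin glasses in a field and structural glasses have an equilibrium transition in finite dimension is a long-standing question. Real-space renormalisation is one of the few non-perturbative ways to approach it. Within MK-RG, Angelini and Biroli [1–3] found that in high enough dimension both problems have two zero-temperature fixed points, one for the ordered phase and one for the transition. At the second, energies grow with the length $\ell$ as $\ell^{\theta_U}$. The inequality $\theta_U>0$ is the basis of their explanation of activated dynamics.

The evidence for the critical fixed point is numerical. Even for $d\to\infty$ it escapes the Gaussian analysis of [1], where its determination is left open. Here we construct it.

The mechanism is as follows. An RG step adds $p=2^{d-1}$ branches, and at criticality the fields exceed the couplings by a factor of order $p$. A branch transmits a coupling only if two states of its middle spin nearly tie. This has probability of order $1/p$, so the number of transmitting branches is Poisson. All branches feed the fields, whose variance grows by a relative amount of order $1/p$ at each step. The couplings must keep pace, and this sets $\theta_U$.

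## 2 Models and methods

Spins take $q\ge2$ values. The Ising case is $q=2$, and the $M$-value models have $q=2^M$. A link has energy $-J(\sigma,\tau)-a(\sigma)-b(\tau)$, where $a$, $b$ and all rows and columns of $J$ sum to zero. We write $|\cdot|$ for the root mean square of the entries, $V_J^2=\mathbb E|J|^2$ and $V_H^2=\mathbb E|a|^2$.

Each branch $i=1,\dots,p$ consists of two independent links $(J_1,a_1,b_1)$ and $(J_2,a_2,b_2)$. At $T=0$ its middle spin is eliminated by
$$\max_\gamma\,[J_1(\sigma,\gamma)+J_2(\gamma,\tau)+H^i(\gamma)]=K^i(\sigma,\tau)+u^i(\sigma)+w^i(\tau)+\text{const},\tag{1}$$
with the same zero-sum convention for $(K^i,u^i,w^i)$. At $T>0$ the maximum is replaced by $T\ln\sum_\gamma e^{(\cdot)/T}$. As in [1,4], the outer fields are moved to the middle spin on every branch but one:
$$H^i=\pi_1a_1+b_1+a_2+\pi_2b_2\quad(i<p),\qquad H^p=b_1+a_2+h.\tag{2}$$
The renormalised link is
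$$J'=\sum_iK^i,\qquad a'=a_1^p+\sum_iu^i,\qquad b'=b_2^p+\sum_iw^i.\tag{3}$$

The permutations $\pi_1,\pi_2$ identify the states of different sites. In the **literal rule** of [1] they are the identity. In the **covariant rule** they are independent and uniform.

All laws below are invariant under exchange of the two ends of a link and under a common relabelling of both ends. In particular all fields are centred. A law is *gauge invariant* if each end can also be relabelled separately. The covariant rule preserves this property, while the literal rule need not.

A *Gaussian initial condition* has independent isotropic Gaussian $J,a,b$. There are two cases of interest.

- With $h=0$ it is the finite-dimensional random energy model with an adjustable field.
- With $q=2$ and $h$ an independent Gaussian of variance $2V_H^2$, it is the Edwards–Anderson model with site fields of standard deviation $2V_H$. Indeed, (3) carries the initial outer fields along unchanged, and they reproduce the site field in (2).

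For fixed points we set $h=0$. Throughout, $q$ is fixed, $o(1)$ refers to $p\to\infty$, and $c,C$ are positive constants depending only on $q$ unless stated otherwise.

## 3 Spin glasses in a field and models of glasses

### 3.1 State of the art

In zero field, the limit of many branches was analysed by Gardner [5]. Collet and Eckmann [6] proved spin-glass order for large $p$, and Pei [7] recently did so for $p=4$. We borrow from [6] the idea of carrying a density bound along the flow.

In a field, Drossel, Bokil and Moore [4] found no transition in low dimension. The two fixed points were found by population dynamics in [2,3]. The Gaussian calculation of [1] describes the ordered one at $d=\infty$. For the critical one, [1] reports numerically that $\theta_U\to0$ and that the nearby coupling law develops a peak at zero. The review [8] gives the same picture, and we know of no later analytic treatment.

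Couplings that are nonzero only with small probability also underlie the zero-temperature expansion around the Bethe lattice [9,10]. On that lattice, too, the critical Gaussian field in units of the coupling is proportional to the connectivity [11].

### 3.2 Results

For a symmetric real random variable $Y$, put $\varphi(\omega)=\mathbb Ee^{i\omega Y}$ and $G(t)=\mathbb E(|Y|-t)_+$. Define
$$(\mathcal T\varphi)(\omega)=\exp\Big(-\omega^2\int_0^\infty\cos(\omega t)\,G(t)^2\,dt\Big).\tag{4}$$
Let $\Sigma$ be the set of fixed points of $\mathcal T$ with finite nonzero variance. Let $v_-$ and $v_+$ be the infimum and supremum of their variances. These are absolute constants, and we show that $9/4\le v_-\le v_+<\infty$.

Let $e_q$ be the mean of the maximum of $q$ independent standard Gaussians. Let $D=J(1,1)-J(1,2)-J(2,1)+J(2,2)$; we call any such combination of two rows and two columns a *cross difference*. Set
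$$\rho_q=\frac{e_q}4\sqrt{\frac{q-1}q},\qquad\kappa_q=\frac{e_q}2\sqrt{\frac q{q-1}},\qquad Y=\rho_q\,\frac{pD}{V_H}.\tag{5}$$
For a gauge-invariant law, isotropy gives $\mathbb EY^2=(\kappa_qpV_J/V_H)^2$.

**Theorem 1 (critical fixed point).** *For every $q$, either rule, and all $p\ge p_0(q)$, there is a law such that at $T=0$*
$$(J',a',b')\overset{\rm law}=2^{\theta_U}(J,a,b),$$
*where, for some $v=v(p,q)\in[v_-,v_+]$,*
$$\theta_U=\frac{v+o(1)}{\kappa_q^2\ln2}\,2^{-d},\qquad\frac{V_H}{V_J}=\frac{\kappa_q\,p}{\sqrt v+o(1)}.\tag{6}$$
*As $p\to\infty$, the fields become Gaussian and independent of $J$, the law of $J$ becomes gauge invariant, and every limit law of $Y$ lies in $\Sigma$. Moreover $c\le\mathbb P(J=0)\le1-c$.*

**Theorem 2 (the flow).** *Take the covariant rule with any $q$, or the literal rule with $q=2$, and let $p\ge p_0(q)$. Every $T=0$ trajectory with a Gaussian initial condition is of one of three types.*

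- *Liquid: $V_J\to0$ and $V_H$ converges.*
- *Ordered: eventually $V_H\le CV_J$ and $V_J'\ge c\sqrt p\,V_J$.*
- *Critical: $c\le pV_J/V_H\le C$ at every step.*

*Critical trajectories exist. There is an absolute constant $v_0$ such that all of them start at*
$$V_H/V_J=(1+o(1))\,\kappa_q\,p/\sqrt{v_0}.$$
*Initial fields below this window are ordered, and those above it are liquid. Each liquid or ordered initial condition keeps its type at small $T>0$.*

*On a critical trajectory, the law of $Y$ is within $o(1)$ of $\Sigma$ except for a fraction $o(1)$ of the steps. Every limit point of $n^{-1}\log_2V_J^{(n)}$ has the form of $\theta_U$ in (6).*

*For the literal rule with $q>2$, the large-field liquid phase ends at a critical trajectory, and all the statements about critical trajectories hold.*

Let $f_J(x)=\mathbb E|K^1|^2$ and $f_H(x)=\mathbb E|u^1|^2$ for Gaussian links with $V_J=1$ and $V_H^2=x$.

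**Theorem 3 (glass fixed point).** *For the covariant rule and $p\ge p_0(q)$, there is a second, gauge-invariant, zero-temperature fixed point. It is asymptotically Gaussian, with $x=V_H^2/V_J^2\in[c,C]$ and $x=f_H(x)/f_J(x)+o(1)$. Its exponent is $\theta=\frac12[d-1+\log_2f_J(x)]+o(1)$.*

## 4 The $d\to\infty$ limit

We first study the map (4). It is derived from (1)–(3) in Section 5.

Since $1-\cos\omega x=\omega^2\int_0^\infty\cos(\omega t)(|x|-t)_+dt$, the variable $\mathcal TY$ is compound Poisson. Its symmetric jump measure $\nu$ satisfies $\int(|x|-t)_+d\nu=G(t)^2$. With $y=G(0)=\mathbb E|Y|$, the mass of $\nu$ is at most $2y$, and $\int|x|\,d\nu=y^2$.

**Growth.** Let $x_1,\dots,x_{\mathcal N}$ be the jumps. Khintchine's inequality and Cauchy–Schwarz give
$$\mathbb E|\mathcal TY|\ge\mathbb E\sum_i\frac{|x_i|}{\sqrt{2\mathcal N}}=y^2\,\mathbb E(2+2\mathcal N)^{-1/2}.$$
By Jensen's inequality,
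$$\mathbb E|\mathcal TY|\ge y^2/\sqrt{2+4y}.\tag{7}$$

**Bounds on $\Sigma$.** A fixed point has variance $v=2\int G=2\int G^2$. Convexity gives $\int G^2\le\frac23y\int G$: the inverse function of $G$ is a mixture of functions $(y'-\cdot)_+$ with $y'\le y$, for which the ratio is $2y'/3$. Hence $y\ge3/2$ and $v\ge9/4$. On the other hand, (7) gives $y<5$.

For $x_i\ge0$ and $t>0$,
$$\Big(\sum_ix_i-t\Big)_+\le\sum_i(x_i-t)_++\frac1t\sum_{i\ne l}x_ix_l.\tag{8}$$
To see this, put $z_i=\min(x_i,t)$ and $Z=\sum z_i$. If $Z>t$, then $t(Z-t)\le Z^2-\sum z_i^2$.

At a fixed point, (8) gives $G\le G^2+y^4/t$. So $G\ne1/2$ for $t>4y^4$. As $G$ is continuous and tends to zero, $G<1/2$ there, and hence $G\le2y^4/t$. This bounds $v=2\int G^2$ by an absolute constant.

**A Lyapunov function.** For $\varphi>0$, which holds for every image of $\mathcal T$, define
$$\mathcal S(\varphi)=\frac2\pi\int_0^\infty\frac{\varphi\ln\varphi-\varphi+1}{\omega^4}\,d\omega-\frac13\int_0^\infty G^3dt.$$
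Let $\varphi_1,G_1$ belong to $\mathcal TY$. The numerator has second derivative $1/\varphi\ge1$. Its value at $\varphi$ therefore exceeds its value at $\varphi_1$ by at least $(\varphi-\varphi_1)\ln\varphi_1+\frac12(\varphi-\varphi_1)^2$.

The cosine transform of $G$ is $\hat G=(1-\varphi)/\omega^2$, and that of $G^2$ is $-\omega^{-2}\ln\varphi_1$. By Plancherel's identity, the first term of $\mathcal S$ drops by at least $\int G^2(G-G_1)+\frac12\int(G-G_1)^2$. By convexity of the cube, the second drops by at least $\int G^2(G_1-G)$. Thus
$$\mathcal S(\varphi)-\mathcal S(\mathcal T\varphi)\ge\tfrac12\int_0^\infty(G-G_1)^2dt.\tag{9}$$
This is the descent argument of the concave–convex procedure [12].

**Uniqueness of the threshold.** In terms of $\hat G$, the map reads
$$\hat G\mapsto(1-e^{-\psi})/\omega^2,\qquad\psi=\omega^2(\hat G*\hat G)/\pi,$$
with convolution on $\mathbb R$. It preserves pointwise order. It also preserves the property that $\hat G$ decreases in $|\omega|$, which holds for Gaussians. When $\hat G$ has this property, so does $\psi/\omega^2$.

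Suppose $\tilde\varphi(\omega)\le\varphi(s\omega)$ with $s>1$. Then $\tilde\psi(\omega)\ge s\psi(s\omega)\ge\psi(s^{3/2}\omega)$. So two Gaussians whose widths differ by a factor $s$ have, after $n$ steps, widths differing by at least $s^{(3/2)^n}$. At most one Gaussian can have an orbit whose variance stays away from $0$ and $\infty$. Its variance will be $v_0$.

## 5 The MK-RG flow near the transition

### 5.1 A single branch

Let $\|J\|$ be the largest cross difference of $J$. This norm is equivalent to $|J|$. Write
$$j=\|J\|,\quad m=\mathbb Ej,\quad\Lambda=\|j\|_6,\quad k_i=\|K^i\|,\quad R^6=\sum_i\mathbb Ek_i^6,$$
where $\|\cdot\|_r$ is the $L^r$ norm. Rosenthal's inequality gives $\Lambda'\le C(\|j'\|_2+R)$. Since $\|j'\|_2\le m'^{2/5}\Lambda'^{3/5}$,
$$\Lambda'\le C(m'+R).\tag{10}$$

Directly from (1), $|u|\le Cj_1$ and $|w|\le Cj_2$. Let $\operatorname{gap}H$ be the difference between the two largest entries of $H$, and let $\gamma^*$ be the maximiser. If $\operatorname{gap}H>C(j_1+j_2)$, the branch is *frozen*:
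$$(K,u,w)=(0,\,J_1(\cdot,\gamma^*),\,J_2(\gamma^*,\cdot)).$$

To control near-ties we need smoothness of the fields. For zero-sum $\xi$, put $\xi\cdot a=q^{-1}\sqrt{q-1}\sum_\sigma\xi(\sigma)a(\sigma)$, so that $\mathbb E(\xi\cdot a)^2=|\xi|^2V_H^2$. Define
$$\alpha(\xi)=\big\|\mathbb E[e^{i\xi\cdot a}\mid J,b]\big\|_{20},\qquad\chi(\xi)=\big\|\mathbb E[e^{i\xi\cdot u^1}\mid K^1,w^1]\big\|_{20}.$$

Condition on everything in branch $p$ except $a_1^p$, and on $(K^i,w^i)$ for $i<p$. This fixes $J'$, $b'$ and $u^p$, and leaves $a_1^p,u^1,\dots,u^{p-1}$ independent. Hence, at any temperature,
$$\alpha'\le\alpha\,\chi^{p-1}.\tag{11}$$
In particular, in fixed units the following bound persists once it holds:

**(A1)** $\alpha(\xi/p)\le\Phi(\xi):=\big(1+|\xi|^2/(240q)\big)^{-q}$.

**Lemma 4.** *At $T=0$ we have $k\le\min(j_1,j_2)$. Under (A1), for every branch, all $t,r\ge0$ and all nondecreasing $f\ge0$,*
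$$\mathbb E[f(k);k>t]\le\frac Cp\,\|(j-t)_+\|_{20/19}\;\mathbb E[f(j);j>t],\tag{12}$$
$$\mathbb P(\operatorname{gap}H\le r+Cj_2\mid\text{link }1)\le C(r+\Lambda)/p.\tag{13}$$

*Proof.* Consider a positive cross difference of (1). Let $\gamma\ne\gamma'$ be the maximisers in its two positive terms. Restricting all four maxima to $\{\gamma,\gamma'\}$ can only increase it.

Up to functions of $\sigma$ alone and of $\tau$ alone, the restricted maximum is $(x(\sigma)-y(\tau))_+$. Here $x(\sigma)$ is the advantage of $\gamma$ over $\gamma'$ due to link 1 and its share of $H$. Likewise $y(\tau)$ is the advantage of $\gamma'$ over $\gamma$ due to link 2.

A cross difference of $(x-y)_+$ is, up to sign, the length of the overlap of the intervals $[x(\sigma),x(\sigma')]$ and $[y(\tau),y(\tau')]$. Let $I_1,I_2$ be the convex hulls of the values of $x$ and $y$. They have lengths at most $j_1,j_2$, and $k\le\max_{\gamma,\gamma'}|I_1\cap I_2|$. This proves the first claim.

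By Fourier inversion and (A1), the density of $a(\gamma)-a(\gamma')$ given $(J,b)$ is bounded by a random variable $\mathcal D$ with $\|\mathcal D\|_{20}\le C/p$. Applying this to $a_2$ gives (13).

If $|I_1\cap I_2|>t$ and $I_1$ is the shorter interval, then $I_2$ contains one of the two end segments of $I_1$ of length $t$. Given link 1, this has probability at most $2\mathbb E[\mathcal D(j_2-t)_+]$. Now use Hölder's inequality and $k\le j_1$. The case where $I_2$ is shorter is symmetric, and summing over $\gamma,\gamma'$ gives (12). ∎

### 5.2 An invariant class of distributions

We use units in which $V_H\simeq p$. Let $\mathcal R$ be the step (3) followed by division by $\lambda$, where
$$\lambda^2=1+(p-1)\,\mathbb E|u^1|^2/p^2.$$

Let $\mu$ be the law of $J$, and let $\bar\mu$ be its average over separate row and column permutations. For signed measures put $\|\cdot\|_*=\int(1+\|J\|)\,d|\cdot|$. This norm is submultiplicative under convolution.

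The class $\mathcal A$ consists of the laws satisfying (A1) and the following five conditions.

**(A2)** $|\mathbb Ee^{i\xi\cdot a/p}-e^{-|\xi|^2/2}|\le p^{-1/20}|\xi|^2$. In particular $V_H=(1+o(1))p$.

**(A3)** $\mathbb E\big|\mathbb E[e^{i(\xi\cdot a+\zeta\cdot b)/p}\mid J]-e^{-(|\xi|^2+|\zeta|^2)/2}\big|\le p^{-1/30}(1+|\xi|^2+|\zeta|^2)$.

**(A4)** The link can be coupled to a copy $(J^\circ,a^\circ,b^\circ)$ of $(J,\pi a,b)$, with $\pi$ independent and uniform, so that
$$\mathbb P(J\ne J^\circ)+p^{-2}\,\mathbb E\big(|a-a^\circ|^2+|b-b^\circ|^2\big)\le p^{-1/2}.$$

**(A5)** $\|\mu-\bar\mu\|_*\le\eta_p$.

**(A6)** Under $\bar\mu$, $|\mathbb Ee^{i\xi\cdot J(\cdot,1)}|\le1-c_1$ for $|\xi|\ge\xi_0$.

**Proposition 5.** *Fix $m_0>0$ and $\Lambda_*<\infty$. One can choose $\xi_0,c_1>0$ and $\eta_p\to0$ so that the following holds for large $p$. The class $\mathcal A$ contains the Gaussian laws with $V_H=p$ and $m\ge m_0$. If a law in $\mathcal A$ has $m\ge m_0$ and $\Lambda\le\Lambda_*$, then its image under $\mathcal R$ is in $\mathcal A$, and*
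$$\lambda^2=1+\frac{V_J^2+o(1)}p,\qquad\operatorname{law}Y'=\mathcal T(\operatorname{law}Y)+o(1).\tag{14}$$
*Here $Y$ is taken under $\bar\mu$. The errors are uniform, and the second is meant weakly and for the first two absolute moments.*

*Proof.* In this proof constants may depend on $m_0$ and $\Lambda_*$. The statement about Gaussians is immediate once $c_1$ is small.

*Step 1: the Poisson limit.* This step uses only (A1), (A3) and the bound on $\Lambda$.

Given $(J_1,J_2)$, the characteristic function of $H^1/p$ is a product of two factors. Each has modulus at most one, has $L^{20}$ norm at most $\Phi$, and tends to $e^{-|\xi|^2}$ in $L^1$. Apply Fourier inversion and dominated convergence. The conditional density of $H^1/p$ then differs everywhere from the isotropic Gaussian density of mean square $4$ by at most $\epsilon(J_1,J_2)$, where $\|\epsilon\|_2=o(1)$.

We compute $p\,\operatorname{law}(K^1)$ on $\{K^1\ne0\}$ in the norm $\|\cdot\|_*$. Only unfrozen branches contribute, and there are three sources of error.

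- If $|H^1|>Lp$, one of the links contributes a field larger than $Lp/2$. Condition on that link and use (13). This part tends to zero as $L\to\infty$, uniformly in $p$.
- On $|H^1|\le Lp$, the unfrozen values of $H^1/p$ have volume $O_L((j_1+j_2)/p)$. Replacing the density by the Gaussian one costs $O_L(\|\epsilon\|_2)$.
- Near-ties of three states cost $O_L(1/p)$. So does the variation of the Gaussian density across the layer around a two-state tie.

Let $\phi,F$ be the standard normal density and distribution function, and let $s=2\sqrt{q/(q-1)}$. The total density of ties for the maximum is
$$\binom q2s^{-1}\int\phi^2F^{q-2}=\frac{e_q}{2s}=\rho_q,$$
by an integration by parts.

Up to $o(1)$, we therefore obtain the following measure $\nu[\mu,\mu]$. Draw $J_1,J_2$ from $\mu$, a uniform pair $\gamma\ne\gamma'$, and $z$ from $\rho_q\,dz$. Take the coupling part of
$$\big(J_1(\sigma,\gamma)-J_1(\sigma,\gamma')+J_2(\gamma,\tau)-J_2(\gamma',\tau)+z\big)_+,\tag{15}$$
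and discard it if it is zero. By (12), branch $p$ changes the law of $J'$ by $O(1/p)$. Taking convolution powers, the law of $J'$ is within $o(1)$, in $\|\cdot\|_*$, of the compound Poisson law with jump measure $\nu[\mu,\mu]$.

*Step 2: (A5) and (14).* The coupling part of (15) has norm at most $\min(j_1,j_2)$. It vanishes outside a $z$-interval of length $j_1+j_2$. Hence $\nu[\cdot,\cdot]$ is a bounded bilinear map for $\|\cdot\|_*$.

If one argument is gauge invariant, the result is invariant under relabelling of that end. It is also invariant under common relabelling, so it is gauge invariant. Thus $\nu[\mu,\mu]$ is gauge invariant up to the term $\nu[\mu-\bar\mu,\mu-\bar\mu]$. It follows that
$$\|\mu'-\bar\mu'\|_*\le C\eta_p^2+\epsilon_p,$$
where $\epsilon_p\to0$ comes from Step 1. Taking $\eta_p=2\epsilon_p$ preserves (A5). We may now replace $\mu$ by $\bar\mu$ in $\nu$.

As a function of $z$, the modulus of the cross difference $D$ of (15) is the overlap of two sliding intervals. Their lengths are independent copies $|D_1|,|D_2|$ of $|D|$. This function is a trapezoid with slopes $\pm1$, and
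$$\int(\text{overlap}-t)_+\,dz=(|D_1|-t)_+(|D_2|-t)_+.$$
Rescaling $D$ by $\rho_q$ gives exactly (4).

A branch is frozen with probability $1-O(1/p)$. By Step 1, $\gamma^*$ is asymptotically uniform and independent of $(J_1,J_2)$. So, in total variation,
$$\operatorname{law}(K^1,u^1,w^1)=\operatorname{law}(0,\bar u,\bar w)+o(1),\tag{16}$$
where $\bar u,\bar w$ are independent copies of a column of $J$ under $\bar\mu$. Sixth moments are bounded, so $\mathbb E|u^1|^2=V_J^2+o(1)$. This proves (14).

*Step 3: (A1).* Let $\tilde u$ be a conditionally independent copy of $u^1$ given $(K^1,w^1)$. Put $\Psi(\xi)=\mathbb E[1-\cos\xi\cdot(u^1-\tilde u)]$. Then $\chi^{20}\le1-\Psi$.

By (16), the pair $(u^1,\tilde u)$ is close in total variation to two independent copies of $\bar u$. Restrict both to a large fixed ball and use $1-\cos x\ge x^2/3$ for $|x|\le1$. This gives $\Psi(\xi)\ge V_J^2|\xi|^2/3$ for $|\xi|\le\xi_0$, where $\xi_0$ depends only on $m_0$ and $\Lambda_*$. For $|\xi|\ge\xi_0$, (A6) gives $\Psi\ge c_1/2$.

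For large $p$ we thus have
$$\Psi(\xi/p)\ge\frac{V_J^2}{3p^2}\min(|\xi|^2,240q).$$
Since $\lambda^2-1\le2V_J^2/p$,
$$\chi(\xi/p)^{p-1}\le\exp\Big[-q(\lambda^2-1)\min\Big(1,\frac{|\xi|^2}{240q}\Big)\Big]\le\frac{\Phi(\lambda\xi)}{\Phi(\xi)}.$$
Together with (11), this is (A1) for the rescaled link.

*Step 4: (A6).* For a linear functional $l$ of $K$, let $Q(l)^2=\int(1-\cos l(K))\,d\nu[\bar\mu,\bar\mu]$. The compound Poisson characteristic function has modulus $e^{-Q^2}$. The function $Q$ is even, subadditive and invariant under relabellings.

Start from $l=\xi\cdot K(\cdot,1)$. Subtract its image under the row swap that exchanges the largest and smallest entries of $\xi$. Then subtract the image of the result under a column swap. What remains is $\omega$ times a cross difference, with $\omega\ge c|\xi|$. One sloping side of the trapezoid gives
$$16\,Q(l)^2\ge\rho_q\,\mathbb E\int_0^{\min(|D_1|,|D_2|)}(1-\cos\omega z)\,dz.$$
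By the Paley–Zygmund inequality, $\mathbb P(|D|\ge c)\ge c$. So the right side is bounded below for $|\xi|\ge\xi_0/2$, by a constant that does not depend on $c_1$. Hence (A6) is preserved if $c_1$ is small.

*Step 5: (A2).* We first show that the unmoved branch exerts almost no drift. For $f$ Lipschitz with constant $1$ and $f(0)=0$, we claim
$$|\mathbb E[f(a_1^p/p)\,u^p]|\le Cp^{-1/12}.\tag{17}$$

Apply (A4) to link 1 of that branch. Let $\gamma^\circ$ maximise $b^\circ+a_2+h$, and put $u^\circ=J^\circ(\cdot,\gamma^\circ)$. By (13), $\mathbb P(u^p\ne u^\circ)\le Cp^{-1/4}$. The sixth-moment bound then gives $\|u^p-u^\circ\|_2\le Cp^{-1/12}$.

In $\mathbb E[f(a^\circ/p)u^\circ]$ we may replace $f$ by its average over permutations. This expectation is then a permutation-invariant zero-sum vector, so it vanishes. Since $\|a_1^p-a^\circ\|_2\le p^{3/4}$, (17) follows.

Apply (17) to a multiple of $(e^{i\xi\cdot x}-1)/|\xi|$, and recall that $\mathbb Eu^p=0$. Adding $u^p$ then changes $\mathbb Ee^{i\xi\cdot a_1^p/p}$ by $O(p^{-13/12}|\xi|^2)$.

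The other branches multiply it by $e^{-(\lambda^2-1)|\xi|^2/2}$, up to an error
$$C\min(1,|\xi|^3p^{-2})\le Cp^{-4/3}|\xi|^2.$$
After rescaling, the coefficient in (A2) is at most $(p^{-1/20}+Cp^{-13/12})/\lambda^2$. This is below $p^{-1/20}$ because $\lambda^2\ge1+c/p$.

*Step 6: (A3) and (A4).* The variables $\sum_{i<p}K^i$, $a_1^p$ and $b_2^p$ are independent. The first equals $J'$ with probability $1-O(1/p)$. The other two differ from $a'/\lambda$ and $b'/\lambda$ by $O(\sqrt p)$ in $L^2$. With (A2), this gives (A3). Their joint law is unchanged by permuting $a_1^p$ alone, which gives (A4) with the better bound $O(1/p)$. ∎

### 5.3 The critical fixed point

It remains to control the size of the couplings. The constants in (10) and (12) depend only on $q$, so the following choices can be made in order.

**Upper threshold.** Under $\bar\mu$ we have $m/q^4\le\mathbb E|D|\le m$. By (7) and (14), $m'\ge cm^{3/2}-o(1)$ for $m\ge1$. Fix $m_1\ge2$ so that, whenever Proposition 5 applies and $p$ is large,
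$$m\ge m_1\quad\Longrightarrow\quad m'\ge m^{4/3}.\tag{18}$$

**Tails.** For a large constant $t$, consider the bounds
$$\mathbb E(j-t)_+\le t^{-1/2},\qquad\Lambda\le t^2.\tag{19}$$
We claim they are preserved as long as (A1) holds and $m\le m_1$. The inequality $\|\cdot\|_{20/19}\le\|\cdot\|_1^{9/10}\|\cdot\|_2^{1/10}$ gives
$$\|j\|_{20/19}\le m_1t^{1/5},\qquad\|(j-t)_+\|_{20/19}\le t^{-1/4}.$$
By (12), $m'\le\sum_i\mathbb Ek_i\le Cm_1^2t^{1/5}$. By (8) and (12),
$$\mathbb E(j'-t)_+\le Ct^{-3/4}+Cm_1^4t^{-3/5},\qquad R^6\le Cm_1^2t^{5+1/5}+Ct^{12-1/4}.$$
With (10), this proves the claim for large $t$. Division by $\lambda\ge1$ only helps. We also take $t$ large enough that (19) holds for all Gaussian laws with $m\le m_1$ or $V_J\le2N_1$, where $N_1$ is the constant of Lemma 7 below.

**Lower threshold.** Under (A1), (12) gives
$$m'\le C\|j\|_2\,m,\qquad\|j'\|_2^2\le C\big(\|j\|_2^3+\|j\|_2^4\big).\tag{20}$$
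Under (19), $\|j\|_2\le m^{2/5}t^{6/5}$. Fix $m_0$ so small that, for $m\le m_0$, (20) halves both $m$ and $\|j\|_2$.

Finally choose $\Lambda_*\ge t^2$, and then $p$ large.

*Proof of Theorem 1.* Let $\mathcal K$ be the set of laws in $\mathcal A$ that satisfy (19). It is convex and weakly closed, for the following reasons.

- (A1) is the family of inequalities $|\mathbb E[f(J,b)e^{i\xi\cdot a/p}]|\le\Phi(\xi)\|f\|_{20/19}$ over bounded continuous $f$. The right side is concave in the law.
- (A4) bounds an optimal transport cost, which is convex and lower semicontinuous.
- The other conditions bound suprema of continuous linear functionals.

The moment bounds make $\mathcal K$ compact, and they make $m$ and $\mathcal R$ continuous on it.

The slab $\mathcal K_0=\mathcal K\cap\{m_0\le m\le m_1\}$ is mapped into $\mathcal K$. The value of $m$ strictly decreases on the face $m=m_0$ and strictly increases on the face $m=m_1$. Let $P_-$ and $P_+$ be the images of the Gaussian laws on these two faces.

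For $P\in\mathcal K_0$, let $\tilde m(P)$ be the point of $[m_0,m_1]$ nearest to $2m(P)-m(\mathcal RP)$. Mix $\mathcal RP$ with $P_+$ or $P_-$, as needed, in the proportion that makes $m$ equal to $\tilde m(P)$. This defines a continuous map of $\mathcal K_0$ into itself. By the Schauder–Tychonoff theorem it has a fixed point $P$.

At this point $\tilde m(P)=m(P)$. If $m(\mathcal RP)>m(P)$, this forces $m(P)=m_0$, which is impossible. The reverse inequality forces $m(P)=m_1$, which is also impossible. So no mixing occurs, and $\mathcal RP=P$.

Put $\theta_U=\log_2\lambda$. The map $\mathcal T$ is continuous on laws with bounded sixth moment. By (14), every limit law of $Y$ is therefore fixed by $\mathcal T$, and it is nonzero because $m\ge m_0$. Equation (6) follows from (14) and $\mathbb EY^2=\kappa_q^2V_J^2+o(1)$.

The claims about the fields and gauge invariance are (A3) and (A5). By (12), $\mathbb P(J=0)\ge(1-C/p)^p$. The bounds on $m$ and $\Lambda$ give $\mathbb P(J\ne0)\ge c$. ∎

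## 6 The ordered phase

### 6.1 Growth of the couplings

Regard the entries of $J$ as weights on the complete bipartite graph of rows and columns. Let $g(J)$ be the smallest modulus of an alternating sum of $J$ around a cycle. For $q=2$, $g(J)=\|J\|$.

**Lemma 6.** *At $T=0$, $\ \|K\|+\operatorname{gap}H\ge c\min(g(J_1),g(J_2))$.*

*Proof.* Both sides are continuous, homogeneous and linear on finitely many pointed polyhedral cones. By comparing them on the extreme rays, it suffices to show that $K=0$ and $g(J_1)g(J_2)>0$ imply $\operatorname{gap}H>0$.

If $K=0$, the pairs $(\sigma,\tau)$ for which $\gamma$ is optimal form a rectangle $A_\gamma\times B_\gamma$. When it is nonempty, $A_\gamma$ is the set of maximisers of $J_1(\cdot,\gamma)-u$, and $B_\gamma$ that of $J_2(\gamma,\cdot)-w$. The graph $\{(\sigma,\gamma):\sigma\in A_\gamma\}$ is a forest, since a cycle would give $g(J_1)=0$. The same holds for the sets $B_\gamma$.

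The first forest has at most $2q-1$ edges, so some $\sigma$ belongs to exactly one $A_\gamma$. For this $\gamma$, the set $B_\gamma$ contains all $q$ states. Every other $B_{\gamma'}$ then has at most one element. The other $q-1$ rectangles cannot cover a full row, so $A_\gamma$ also contains all states.

Thus $\gamma$ is optimal everywhere, and each $\gamma'\ne\gamma$ is strictly worse somewhere. Averaging over $\sigma$ and $\tau$ gives $H(\gamma)>H(\gamma')$. ∎

Put $N=pV_J/(V_J+V_H)$. Call $J$ *regular* if it is a sum of independent terms with $R\le\varepsilon V_J$. For the covariant rule we require the terms to be gauge invariant. Gaussian couplings are regular.

**Lemma 7.** *Take the covariant rule, or the literal rule with $q=2$. There are $\varepsilon,N_1$, depending only on $q$, such that the following holds for large $p$. Suppose that $J$ is regular and $N\ge N_1$. Suppose also that either $N>\sqrt p$, or (A1) holds in units where $V_H\le2p$. Then the $T=0$ trajectory is ordered. If $N>\sqrt p$, the same holds for $T\le cV_J$.*

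*Proof.* By (10), $\Lambda\le CV_J$. We also have $\mathbb P(g(J)\ge cV_J)\ge c$. For $q=2$ this is the Paley–Zygmund inequality. For the covariant rule, every cycle sum is a sum of independent centred terms, with variance at least $cV_J^2$ by isotropy. Lyapunov's central limit theorem and a union bound give the claim for small $\varepsilon$.

Write $H^1=X_1+X_2$, with one term from each link. With probability at least $c$, a link has $g(J)\ge cV_J$, $|X|\le CV_H$, and $X(1),X(2)$ as the two largest entries of $X$. On this event the law of $\delta=X(1)-X(2)$ is symmetric.

Cut the range of $\delta$ into $O(p/N)$ intervals whose length is a small multiple of $V_J$. By Cauchy–Schwarz, with probability at least $cN/p$ both links are in the above event and $\delta_1,-\delta_2$ fall in the same interval. Then $\operatorname{gap}H^1=|\delta_1+\delta_2|$, and Lemma 6 gives $\|K^1\|\ge cV_J$. Therefore
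$$p\,\mathbb E|K^1|^2\ge cNV_J^2,\qquad V_J'\ge c\sqrt N\,V_J,\qquad V_H'\le V_H+C\sqrt p\,V_J.\tag{21}$$
The second inequality holds because the moved branches are i.i.d. and branch $p$ contributes $O(V_J)$. The third holds because the $u^i$ are independent and centred.

It follows that $N'\ge c\min(N^{3/2},\sqrt{pN})$. For $N_1$ large, this gives $N'\ge\min(2N,cp)$.

It remains to check regularity. While $N\le\sqrt p$, we have $V_H'\le(1+CN/\sqrt p)V_H$, and $N$ at least doubles. So in the original units $V_H\le Cp$ and $V_J\le CN$. As (A1) persists, (12) gives $R^6\le CN\Lambda^6$. Once $N>\sqrt p$, we have directly $R^6\le Cp\Lambda^6\le CN^2\Lambda^6$. In both cases
$$R\le CN^{-1/6}V_J'\le\varepsilon V_J'/2,$$
and the induction continues.

At $T>0$, $K$ changes by $O(T)$, while the bounds $k,|u|\le Cj_1$ still hold. This gives the last statement. ∎

### 6.2 The phase diagram

*Proof of Theorem 2.* An initial condition with $N\ge N_1$ is ordered by Lemma 7. Otherwise choose units with $V_H=p$, so that (19) holds. The trajectory of $\mathcal R$ stays in $\mathcal K$ as long as $m\in[m_0,m_1]$. If it never leaves this interval, it is critical.

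*Exit below.* Stop rescaling. Condition (A1) persists, and (20) makes $V_J$ decay geometrically. Since $|V_H'-V_H|\le C\sqrt p\,V_J$, the trajectory is liquid.

*Exit above.* Put $B=\Lambda/m$. By (12), $R\le C\Lambda^{7/6}$. Then (10) and (18) give
$$R/m'\le Cm^{-1/6}B^{7/6},\qquad B'\le C+Cm^{-1/6}B^{7/6}.$$
After $n$ further steps, $\ln m\ge c(4/3)^n$ and $\ln B\le C(7/6)^n$. So $J$ is regular and $N\ge N_1$ after a number of steps that depends only on $q$. During these steps $\Lambda'\le C\Lambda^2$, so $\Lambda_*$ can be chosen in advance to cover them. Lemma 7 now shows that the trajectory is ordered.

*Existence of critical trajectories.* A trajectory that touches an end of $[m_0,m_1]$ leaves through that end at the next step. Each iterate depends continuously on the initial field. The two kinds of exit therefore define disjoint open sets of initial fields, containing respectively all large and all small fields. The lower endpoint of the unbounded component of the first set belongs to neither, and it is critical. This argument does not use Lemma 7, so it also covers the literal rule with $q>2$.

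*The critical field.* Take critical initial conditions with $p\to\infty$. By (14), any limit of the initial law of $Y$ is a Gaussian whose $\mathcal T$-orbit has variance bounded away from $0$ and $\infty$. By Section 4 there is only one such Gaussian, and it does not depend on $q$. This gives the asymptotics of the critical field. By connectedness, the type is constant on each side of the critical window.

*The critical exponent.* On a critical trajectory the laws of $Y_n$ lie in a compact set, on which $\mathcal S\circ\mathcal T$ is continuous. By (9) and (14),
$$\mathcal S(\mathcal TY_n)-\mathcal S(\mathcal TY_{n+1})\ge\tfrac12\int\big(G_{\mathcal TY_n}-G_{\mathcal T^2Y_n}\big)^2dt-o(1),$$
uniformly in $n$. Summing over $n$ shows that the long-time average of the integral is $o(1)$.

By compactness, $\mathcal TY_n$, and hence $Y_{n+1}$, is within $o(1)$ of $\Sigma$ except for a fraction $o(1)$ of the steps. Averaging $\log_2\lambda$ in (14) gives the exponent.

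*Positive temperature.* An ordered trajectory eventually satisfies the hypotheses of Lemma 7 strictly, with $N>\sqrt p$. By continuity it does so at small $T$.

For the liquid, use the initial units, in which (A1) holds at all steps and temperatures. Up to a constant, $T\ln\sum_\gamma e^{x_\gamma/T}$ equals $\mathbb E\max_\gamma(x_\gamma+Tz_\gamma)$ with independent Gumbel variables $z_\gamma$. An extra independent field does not affect Lemma 4, so by Jensen's inequality (20) holds at every $T$. A liquid trajectory eventually reaches the region where (20) contracts, and by continuity it does so at small $T$. ∎

### 6.3 The glass fixed point

*Proof of Theorem 3.* Let $\mathcal F=f_H/f_J$. Both $f_H$ and $f_J$ are continuous and positive for $x>0$. By (21), $\mathcal F(x)\le C\sqrt x<x$ for large $x$. For small $x$ we have $\mathcal F(x)>x$, as follows.

- For $q=2$, $|u|=|H|$ whenever $|J_1|>|J_2|+|H|$. So $\liminf_{x\to0}f_H(x)/x\ge2$, while $f_J\le1$.
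- For $q>2$, $f_H(0)>0$. Indeed $u\ne0$ near $J_1=(e_1-e_2)^{\otimes2}$, $J_2=0$, $H=0$, where $e_1,e_2$ here denote coordinate vectors.

Fix $x_-<x_+$ with $\mathcal F(x_-)>x_-$ and $\mathcal F(x_+)<x_+$. Describe a link by $x\in[x_-,x_+]$ and the law of $(J/V_J,a/V_H,b/V_H)$. Require this law to be gauge invariant, to have sixth moments at most twice the Gaussian ones, and to lie within quadratic Wasserstein distance $\delta$ of the Gaussian. These conditions define a compact convex set.

The outputs of the moved branches are i.i.d. and centred. By gauge invariance their three blocks are uncorrelated and isotropic. Since (1) is Lipschitz, their variances are $f_J(x)+O(\delta)$ and $f_H(x)+O(\delta)$. Branch $p$ contributes $O(1)$ to a sum of size $\sqrt p$.

By the central limit theorem, the new normalised law is within $o(1)$ of the Gaussian, sixth moments included. The new ratio is $\mathcal F(x)+O(\delta)+o(1)$. Project this ratio onto $[x_-,x_+]$ and apply the Schauder–Tychonoff theorem. For small $\delta$ and large $p$, the fixed point cannot have $x=x_\pm$, so it is a fixed point of the recursion. Its distance from the Gaussian is $o(1)$, and $2^{2\theta}=p\,(f_J(x)+o(1))$. ∎

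## 7 Discussion and Conclusion

**A zero-temperature fixed point in every large dimension.** The exponent $\theta_U$ vanishes only at $d=\infty$. For the Ising case, $\kappa_2^2=1/(2\pi)$, and $v\ge9/4$ gives
$$\liminf_{p\to\infty}p\,\theta_U\ge\frac{9\pi}{4\ln2}\approx10.2.$$
The growth is very slow: the energy scale doubles only after a number of steps of order $2^d$. The peak at $J=0$ seen in [1] is already present at the fixed point. It is the probability that no branch transmits.

**Spin glasses and glasses.** At $d=\infty$ the two problems have the same critical equation (4), and $q$ enters only through a scale factor. Since $\kappa_q^2\sim\frac12\ln q$, the limiting values of $2^d\theta_U$ are of order $1/M$ for large $M$.

**Comparison with published numerics.** Reference [2] gives $\theta_U=0.1203$ and $0.060$ at $p\simeq300$ and $500$, with critical site fields $85.15$ and $151.05$. These correspond to $v\approx8.0,\ 6.6$ and $v_0\approx7.9,\ 7.0$.

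If the same element of $\Sigma$ is selected for $M=3$ and $M=4$, the ratio of the two exponents tends to $\kappa_8^2/\kappa_{16}^2\approx0.70$. The values in [3] at $d=7.6$ give $0.64$.

The separation rate $(3/2)^n$ of Section 4 bounds the correlation-length exponent of the limit map by $\ln2/\ln(3/2)\approx1.71$. The two values in [2] are $1.72(3)$ and $1.60(16)$.

**What remains open.** Our results concern the MK recursion, and order is defined by the growth of the renormalised couplings. The threshold $p_0(q)$ is not explicit, so we do not locate the lower critical dimension. We have not shown that $\Sigma$ is a single point, nor analysed the linear stability of the fixed points. Critical trajectories are followed only at $T=0$. For the literal rule, we control the breaking of gauge invariance near the transition but not deep in the ordered phase, where a ferromagnetic bias is not excluded. For that rule, Theorem 3 remains open, as does ordering for $q>2$.

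## References

[1] M. C. Angelini, G. Biroli, J. Stat. Phys. **167**, 476 (2017), arXiv:1702.03092.

[2] M. C. Angelini, G. Biroli, Phys. Rev. Lett. **114**, 095701 (2015), arXiv:1409.1011.

[3] M. C. Angelini, G. Biroli, Proc. Natl. Acad. Sci. USA **114**, 3328 (2017), arXiv:1604.03717.

[4] B. Drossel, H. Bokil, M. A. Moore, Phys. Rev. E **62**, 7690 (2000).

[5] E. Gardner, J. Physique **45**, 1755 (1984).

[6] P. Collet, J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[7] Y. R. Pei, arXiv:2609.38220 (2026).

[8] M. C. Angelini, arXiv:2302.05292 (2023).

[9] M. C. Angelini, C. Lucibello, G. Parisi, G. Perrupato, F. Ricci-Tersenghi, T. Rizzo, Phys. Rev. Lett. **128**, 075702 (2022).

[10] M. C. Angelini, S. Palazzi, G. Parisi, T. Rizzo, arXiv:2502.21089 (2025).

[11] L. M. Del Bono, F. Nicoletti, F. Ricci-Tersenghi, arXiv:2610.38724 (2026).

[12] A. L. Yuille, A. Rangarajan, Neural Comput. **15**, 915 (2003).
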